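\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\St}{\mathcal P}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hpr}{\widehat{\mathrm{pr}}}

\begin{document}

\title{Unimodular spherical T-duality\\
{\large The optimal multiple of the $H$-flux}}
\author{Claude}
\date{Autonomous unpublished manuscript}
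\maketitle

\begin{abstract}
Cavalcanti, Heemskerk and Uribe proved that an oriented $S^{2n-1}$-bundle with an integral flux of degree $2(n+k)-1$ is T-dual to an $S^{2k-1}$-bundle. Their duality becomes unimodular after the flux is multiplied by an unspecified constant. We determine the optimal constant up to a subexponential factor. For $k\ge2$, the least positive multiple that works for all integral fluxes over all $d$-dimensional bases is
\[
\exp\Big(\big(1+\tfrac12+\dots+\tfrac1k+o(1)\big)\tfrac d2\Big),\qquad d\to\infty .
\]
The duals we construct are sphere bundles of complex vector bundles and carry integral flux. The matching lower bound comes from a single closed $d$-manifold and applies to all smooth sphere bundles.
\end{abstract}

\noindent MSC classification 2020: 55R25, 57R22, 55S35, 55Q40.

\tableofcontents

\section{Introduction}

Topological T-duality trades the flux on one bundle for the topology of another. For a circle bundle with an integral $3$-form this trade can always be made \cite{BEM04,BS05}: the fiber integral of the flux is an integral class of degree two, and every such class is the Euler class of a circle bundle.

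For spheres of higher dimension the last step fails. This is already visible in the work of Bouwknegt, Evslin and Mathai on $3$-sphere bundles \cite{BEM15,BEM15b}. Lind, Sati and Westerland \cite{LSW} related the existence of a dual to the connectivity of the Euler class map on a classifying space. Cavalcanti, Heemskerk and Uribe \cite{CHU} allowed the two fibers to have different dimensions, $2n-1$ and $2k-1$, and allowed the kernel of the duality to have any nonzero fiber integral. Their existence theorem \cite[Theorem 4.2]{CHU} gives every pair $(E,H)$ with integral flux a T-dual whose kernel has fiber integral $1/\lambda$, for some $\lambda>0$. Equivalently, $(E,\lambda H)$ has a \emph{unimodular} T-dual, one with the same normalization as for circles. A similar passage to multiples occurs in Cavalcanti's extension to transgressive fibrations \cite{Cav25}.

The constant $\lambda$ measures how far spherical T-duality is from being a duality of integral fluxes. It comes from the fact that every integral class of positive even degree has a multiple which is an Euler class \cite{BV03,GSW}, and Guijarro, Schick and Walschap \cite{GSW} showed that the multiple can be chosen to depend only on the degree $2k$ and on the dimension $d$ of the base. We know of no earlier determination of its growth.

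Here we show that, for $k\geq 2$, the least such constant satisfies
\[
\log\lambda\ \sim\ \Big(1+\frac12+\dots+\frac1k\Big)\frac d2 .
\]
The harmonic sum has a simple origin. A large prime $p$ divides $\lambda$ once more each time $d$ passes a multiple of $2p$, and this stops after exactly $k$ steps. We prove this for $p\ge 2k\sqrt d$, up to a bounded shift of the thresholds, and we prove that the smaller primes contribute only to the error term. We do not determine $\lambda$ exactly.

Several of our tools are borrowed. The description of a T-duality by a class on a fiberwise join is due to Bunke and Schick \cite{BS05}, see also \cite{LSW}. Our use of Adams operations is in the spirit of Feder and Gitler \cite{FG}. The action of $p$-adic roots of unity on classifying spaces is Sullivan's \cite{Sul}, and the use of iterated joins in Lemma \ref{lem:extend} is modelled on category weight \cite{FH}.

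Section \ref{sec:duality} recalls the definitions, translates the problem into one about Euler classes and states the main result (Theorem \ref{theo:main}). Section \ref{sec:obstruction} proves the lower bound. Section \ref{sec:chern} sets up a lifting problem at each prime, which we solve for large primes in Section \ref{sec:large} and for small primes in Section \ref{sec:small}. Section \ref{sec:existence} completes the proof. Sections \ref{sec:examples} and \ref{sec:outlook} contain examples and open questions.

\section{Unimodular T-duality}\label{sec:duality}

Base manifolds are connected. Sphere bundles are smooth and oriented, but need not be linear. A \emph{pair of type $(n,k)$} is an $S^{2n-1}$-bundle $\pi\colon E\to M$ with a closed form $H\in\Omega^{2(n+k)-1}(E)$. The pair is \emph{integral} if $[H]$ comes from integral cohomology.

\begin{definition}[\cite{CHU}]
A pair $(E,H)$ of type $(n,k)$ and a pair $(\hat E,\hat H)$ of type $(k,n)$ over $M$ are \emph{T-dual} if
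\[
\pr^*H-\hpr^*\hat H=dF \quad\text{on } E\times_M\hat E
\]
for a form $F$ of degree $2(n+k)-2$ with $\int F\ne0$. Here $\pr$ and $\hpr$ are the projections, and $\int F$ is the integral over a fiber $S^{2n-1}\times S^{2k-1}$, which does not depend on the fiber. The duality is \emph{unimodular} if $\int F=1$.
\end{definition}

By scaling, $(E,H)$ has a T-dual with $\int F=1/\lambda$ if and only if $(E,\lambda H)$ has a unimodular one. The next two lemmas are essentially contained in \cite{BS05,LSW,CHU}.

\begin{lemma}\label{lem:necessary}
If $(\hat E,\hat H)$ is a unimodular T-dual of $(E,H)$, the real Euler class of $\hat E$ is $\pm\pi_*[H]$.
\end{lemma}
\begin{proof}
The form $\hpr_*F$ on $\hat E$ has fiber integral $\pm1$, and its differential is the pull-back of $\pm\pi_*H$. Up to sign it is therefore a global angular form.
\end{proof}

\begin{lemma}\label{lem:sufficient}
Let $h$ be an integral lift of $[H]$ and let $\hat E$ be an $S^{2k-1}$-bundle with Euler class $\pi_*h$. For one of the orientations of $\hat E$, there is an integral $\hat H$ such that $(\hat E,\hat H)$ is a unimodular T-dual of $(E,H)$.
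\end{lemma}
\begin{proof}
Let $D,\hat D$ be the topological disc bundles bounded by $E,\hat E$, with Thom classes $\tau,\hat\tau$, and let $S$ be the fiberwise boundary of $D\times_M\hat D$. By the Gysin sequence, the product of $\pi_*h$ with the Euler class of $E$ vanishes. Hence $\tau\times\hat\tau=\delta\Theta$ for some $\Theta\in H^{2(n+k)-1}(S;\Z)$, and $\Theta$ restricts to a generator on each fiber of $S$. Restricting to $(D,E)$ gives $\delta(\Theta|_E)=\tau\cup\pi_*h=\pm\delta h$. After changing the sign of $\Theta$ if necessary and adding a class from $M$, we have $\Theta|_E=h$.

The space $S$ is the double mapping cylinder of $\pr$ and $\hpr$. So the real class of $\Theta$ is represented by a triple $(H,\hat H,F)$ with $dF=\pr^*H-\hpr^*\hat H$, where we have used a coboundary to make the first entry equal to $H$. The class $[\hat H]=\Theta|_{\hat E}$ is integral, and evaluating $\Theta$ on a fiber gives $\int F=\pm1$.
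\end{proof}

From now on $k\ge2$, $d\ge 2k+3$, and $p$ denotes a prime. We write $v_p$ for the $p$-adic valuation, $\vartheta(t)=\sum_{p\le t}\log p$, and
\[
L(k,d)=\prod_{p>k}p^{\,j_p},\qquad j_p=\min\Big(k,\Big\lfloor\frac{d-2k-3}{2p}\Big\rfloor\Big).
\]

\begin{theorem}[Existence of unimodular T-duals]\label{theo:main}
There are positive integers $N(k,d)$ for which the following hold for every $n\ge1$.
\begin{enumerate}
\item[(a)] If $(E,H)$ is an integral pair of type $(n,k)$ over a manifold of dimension at most $d$, then $(E,N(k,d)H)$ has an integral unimodular T-dual, which is the sphere bundle of a complex vector bundle.
\item[(b)] There is an integral pair $(E,H)$ of type $(n,k)$ over a closed $d$-manifold such that, if $\lambda\in\R$ and $(E,\lambda H)$ has a unimodular T-dual, then $\lambda$ is an integer divisible by $L(k,d)$.
\item[(c)] For $p\ge2k\sqrt d$ we have $j_p\le v_p(N(k,d))\le\min\big(k,\lfloor \frac d{2p-2}\rfloor\big)$. Both $\log L(k,d)$ and $\log N(k,d)$ are equal to
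\begin{equation}\label{eq:asymptotic}
\sum_{j=1}^k\vartheta\Big(\frac d{2j}\Big)+O\big(k^4\sqrt d\,\log^2d\big),
\end{equation}
with an absolute implied constant.
\end{enumerate}
\end{theorem}

The least positive multiple that works for all integral pairs thus lies between $L(k,d)$ and $N(k,d)$. By the prime number theorem, \eqref{eq:asymptotic} is asymptotic to $(1+\frac12+\dots+\frac1k)\frac d2$ as $d\to\infty$, uniformly for $2\le k\le d^{1/9}$.

\section{The obstruction}\label{sec:obstruction}

We begin with part (b). The obstruction comes from the integrality of the Chern character on certain test manifolds. We take them stably parallelizable, which will let us place them in a suitable base of almost the same dimension.

\begin{lemma}\label{lem:Q}
For each odd prime $p$ there is a closed, connected, stably parallelizable manifold $Q$ of dimension $2p+2$, with classes $u,y\in H^2(Q;\Z)$ such that $u^{p+1}=0$ and $\int_Qu^py$ is prime to $p$.
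\end{lemma}
\begin{proof}
The space $\C P^\infty\wedge\C P^\infty$ is $3$-connected, and the first $p$-torsion in the stable stems lies in degree $2p-3$ and is detected by the Steenrod power $\St^1$. By the Atiyah--Hirzebruch spectral sequence, a homology class of degree $2p+2$ is $p$-locally in the stable Hurewicz image as soon as $\St^1(uy)=u^py+uy^p$ vanishes on it, where $u,y$ are the two generators. This is so for $[\C P^p\times\C P^1]-[\C P^1\times\C P^p]$. The smash product is a stable summand of the product. By the Pontryagin--Thom construction, a prime-to-$p$ multiple of this class is therefore represented by a stably framed manifold $Q\to\C P^\infty\times\C P^\infty$. Connected sums make $Q$ connected.
\end{proof}

Fix $p>k$ and $1\le j\le k$, and put
\[
Z=Q^j\times(S^2)^{k-j},\qquad x=u_1\cdots u_k\in H^{2k}(Z;\Z),\qquad t_i=e^{u_i}-1 .
\]
Here $u_i$ is the class $u$, or the generator of $H^2(S^2;\Z)$, on the $i$-th factor. Then $\dim Z=2jp+2k$. Call a rational class on $Z$ \emph{admissible} if it is the Chern character of an element of $K^0(Z)\otimes\Z_{(p)}$.

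\begin{lemma}\label{lem:integrality}
Consider a rational polynomial in $t_1,\dots,t_k$, of degree at most $p$ in each $t_i$ with $i\le j$ and at most $1$ in each of the others. If it is admissible, its coefficients lie in $\Z_{(p)}$.
\end{lemma}
\begin{proof}
On a stably parallelizable closed manifold, the integral of a Chern character is an integer. On $Q$, with $t=e^u-1$, the integer matrix
\[
\int_Q t^a\cdot t^{p-b}(e^y-1),\qquad 0\le a,b\le p,
\]
is triangular with diagonal entries $\int_Qu^py$, so it is invertible over $\Z_{(p)}$. The same holds for the matrix $\int_{S^2}t^a\cdot t^{1-b}$ with $0\le a,b\le1$. Taking products, each coefficient of the polynomial is obtained by integrating it against an admissible class.
\end{proof}

By Sullivan's theorem \cite{Sul,MM}, an oriented topological $\R^{2k}$-bundle has a Thom class in real, and hence in complex, $K$-theory with $2$ inverted. This applies to the fiberwise open cone on any sphere bundle. We normalize the complex Thom class $U$ so that $\ch U=\tau\alpha$, where $\tau$ is the ordinary Thom class and $\alpha$ is a rational class on the base with constant term $1$.

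\begin{proposition}\label{prop:divisible}
Suppose an $S^{2k-1}$-bundle over $Z$ has rational Euler class $\lambda x$, with $\lambda\in\Z$, and that its class $\alpha$ is a polynomial in $x$. Then $p^j$ divides $\lambda$.
\end{proposition}
\begin{proof}
Let $\gamma$ be the restriction of $U$ to the zero section. Then $\ch\gamma=\lambda x\alpha$ is admissible. Note that $x=\prod_i\log(1+t_i)$.

If $j<k$, then $x^2=0$ and $\ch\gamma=\lambda x$. The coefficient of $t_1^p\cdots t_j^pt_{j+1}\cdots t_k$ is $\lambda/p^j$, and Lemma \ref{lem:integrality} gives the claim.

Now let $j=k$, so that $x^p\neq0=x^{p+1}$. The coefficient of $t^m$ in $\log^a(1+t)$ is $p$-integral if $m<p$, and also if $m=p$ and $a\ge2$. Suppose $\sum_{m=0}^p g_mx^m$ is admissible. Applying Lemma \ref{lem:integrality} to the monomials $(t_1\cdots t_k)^m$, in increasing order, and to $t_1^p\cdots t_{k-1}^pt_k$, we find
\begin{equation}\label{eq:admissible}
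g_0,\dots,g_{p-1}\in\Z_{(p)},\qquad g_p+\frac{g_1}{p^k}\in\Z_{(p)},\qquad \frac{g_1}{p^{k-1}}\in\Z_{(p)} .
\end{equation}
Write $\alpha=\sum\alpha_mx^m=\exp(\sum_{m\geq1} b_mx^m)$. For $\ch\gamma$, \eqref{eq:admissible} gives
\begin{equation}\label{eq:lambda}
p\mid\lambda,\qquad \lambda\,(p^{-k}+\alpha_{p-1})\in\Z_{(p)} .
\end{equation}
It remains to show that $v_p(\alpha_{p-1})>-k$.

The Adams operations satisfy $\psi^rU=\rho_rU$, with $\rho_r\in K^0(Z)\otimes\Z_{(p)}$ and
\[
\ch\rho_r=r^k\exp\Big(\sum_m(r^{km}-1)b_mx^m\Big).
\]
Let $r$ be a primitive root modulo $p^2$. By \eqref{eq:admissible}, the series $r^{-k}\ch\rho_r$ is $p$-integral modulo $x^p$, and so is its logarithm. For $0<m<p$ the valuation of $r^{km}-1$ is $1$ if $p-1$ divides $km$, and $0$ otherwise. In this range, therefore, $v_p(b_m)\ge-1$, and equality forces $m\ge m_0:=(p-1)/k$.

The coefficient $\alpha_{p-1}$ is the sum of the products $\prod_m b_m^{n_m}/n_m!$ with $\sum mn_m=p-1$. All of these have valuation greater than $-k$, unless $m_0$ is an integer and $v_p(b_{m_0})=-1$. In that case $b_{m_0}^k/k!$ has valuation $-k$ and all other products have larger valuation. The same is then true with $(p^{km}-1)b_m$ in place of $b_m$, so the coefficient of $x^{p-1}$ in $\ch\rho_p$ is a $p$-adic unit.

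But $\psi^pU\equiv U^p=\gamma^{p-1}U$ modulo $p$, so $(\ch\rho_p-\ch\gamma^{p-1})/p$ is admissible. By \eqref{eq:admissible}, the coefficient in question is congruent to $\lambda^{p-1}$ modulo $p$, and $p\mid\lambda$. This rules out the exceptional case.
\end{proof}

Next we force the hypothesis on $\alpha$ by enlarging the base.

\begin{lemma}\label{lem:killing}
Let $Z$ be any closed, connected, stably parallelizable manifold and $x\in H^{2k}(Z;\Z)$. Then $Z$ lies in a compact connected manifold $V$ with nonempty boundary, of dimension $\dim Z+3$, such that $x$ extends to $V$ and the image of $H^*(V;\Q)\to H^*(Z;\Q)$ is $\Q[x]$.
\end{lemma}
\begin{proof}
Let $z$ run over a homogeneous basis of the annihilator of $\Q[x]$ in $H_*(Z;\Q)$. The class $z$ has odd codimension in $Z$ or in $Z\times S^1$. A cohomology class of odd degree on a finite complex has a nonzero multiple which is pulled back from a sphere \cite{Ser}. Hence a nonzero multiple of $z$ is represented by a closed submanifold $Z_z\subset Z\times S^1$ with trivial normal bundle.

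Since $Z_z$ is stably parallelizable and $z$ annihilates $\Q[x]$, every product of Pontryagin classes and powers of $x$ evaluates to zero on $Z_z$. These numbers detect the rational oriented bordism of $K(\Z,2k)$. So some positive number of copies of $Z_z$ bounds a compact oriented manifold $W_z$, without closed components, over which $x$ extends.

Using disjoint circles in $S^2$, embed all these copies disjointly in $Z\times S^2=\partial(Z\times D^3)$. For each $z$, attach the product of $W_z$ with a disc along their tubular neighbourhoods. The class $x$ extends to the resulting manifold $V$, and each $z$ vanishes in $H_*(V;\Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}(b)]
For each $p>k$ with $j_p\ge1$, apply Lemma \ref{lem:killing} to the test manifold $Z$ with $j=j_p$. The result has dimension $2j_pp+2k+3\le d$, and we multiply it by a disc to reach dimension $d$. Take the boundary connected sum of all these manifolds and $S^{2k}\times D^{d-2k}$, and let $M$ be its double. A double retracts onto its half. So there is a class $x\in H^{2k}(M;\Z)$ which restricts to the given class on each $Z$ and to a generator on $S^{2k}$.

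Let $E=M\times S^{2n-1}$ and let $H$ represent the product of $x$ with the generator of $H^{2n-1}(S^{2n-1};\Z)$. By Lemma \ref{lem:necessary}, a unimodular dual of $(E,\lambda H)$ has real Euler class $\pm\lambda x$. Evaluating on $S^{2k}$ shows that $\lambda\in\Z$. The class $\alpha$ of the dual is defined on $M$, so it restricts to a polynomial in $x$ on each $Z$. Proposition \ref{prop:divisible} gives $p^{j_p}\mid\lambda$.
\end{proof}

\section{Top Chern classes}\label{sec:chern}

To construct duals we realize multiples of a class as top Chern classes. Let $K=K(\Z,2k)$ and let $[m]\colon K\to K$ be multiplication by $m$. The Chern classes define a rational equivalence
\[
c\colon B\mathrm U(k)\to\prod_{i=1}^kK(\Z,2i).
\]
Its homotopy fiber $Y$ is simply connected and has finite homotopy groups. By Bott's theorem, the only ones in degrees up to $2k$ are $\pi_{2i-1}(Y)=\Z/(i-1)!$ for $i\le k$.

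Pull $c$ back along the inclusion of the last factor $K$, and kill the homotopy groups of the fiber in degrees $\ge d$. The resulting fibration is the fiber product of its fiberwise $p$-completions \cite{BK},
\[
Y_p\to\Y_p\to K,
\]
almost all of which have contractible fiber. Let $e_p$ be the least $e\geq0$ for which $[p^e]^*\Y_p$ has a section. We will see in Section \ref{sec:small} that it is finite. We define
\[
N(k,d)=\prod_pp^{e_p}.
\]

\begin{lemma}\label{lem:chern}
Let $X$ be a CW complex of dimension at most $d$ and $x\in H^{2k}(X;\Z)$. There is a complex vector bundle of rank $k$ over $X$ with $c_1=\dots=c_{k-1}=0$ and $c_k=N(k,d)x$.
\end{lemma}
\begin{proof}
The map $N(k,d)x\colon X\to K$ factors through each $[p^{e_p}]$. It therefore lifts to each $\Y_p$, and so to their fiber product. The remaining obstructions to a lift to $B\mathrm U(k)$ lie in the groups $H^{s+1}(X;\pi_sY)$ with $s\ge d$, which vanish.
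\end{proof}

We bound $e_p$ by climbing the Moore--Postnikov tower of $\Y_p$, pulling back along a power of $[p]$ whenever we meet an obstruction. The sections already constructed persist under such pull-backs. We will often use that $[p]$ is zero on the reduced mod $p$ cohomology of $K(\Z,m)$, because this cohomology is generated by Steenrod operations on the fundamental class \cite{Car}.

\section{Large primes}\label{sec:large}

In this section $p\ge2k\sqrt d$. Put
\[
q=2p-2,\qquad J=\lfloor d/q\rfloor,\qquad \ell=(2k-2)J .
\]
We have $p>k$, $2k<q$, $d<pq-2$ and $2k^2J\le p$.

Since $p>k$, the group $\mathrm U(k)$ is $p$-locally equivalent to $S^1\times S^3\times\dots\times S^{2k-1}$ \cite{Ser}. For $s<d$, the group $\pi_s(Y_p)$ is thus the $p$-torsion of $\pi_s(B\mathrm U(k))$, and
\[
\pi_s(Y_p)=\bigoplus_{i=2}^kG_{s,i},\qquad G_{s,i}=\text{$p$-torsion of }\pi_{s-1}(S^{2i-1}).
\]
Toda's computation of the stems below $pq-2$ \cite[Theorem 13.4]{Tod} shows that, for $s<d$,
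\begin{equation}\label{eq:toda}
|G_{s,i}|\le p,\quad\text{and $G_{s,i}=0$ unless $s-2i\in\{jq-2,\,jq-1\}$ with $1\le j\le J$.}
\end{equation}
In particular, the orders of the homotopy groups of $Y_p$ have product at most $p^\ell$.

\begin{proposition}\label{prop:J}
We have $e_p\le J$.
\end{proposition}
\begin{proof}
By \eqref{eq:toda}, the homotopy groups of $Y_p$ are $\F_p$-vector spaces concentrated in the $J$ disjoint intervals $[a,a+2k-3]$, where $a=jq+2$. It is enough to show that a fibration over $K$ whose fiber $W$ has such homotopy groups in just one of these intervals acquires a section after pull-back along $[p]$.

We claim that it is a fiber product of principal fibrations classified by classes in $\widetilde H^*(K;\F_p)$. Assume this for the Moore--Postnikov stage $T$ whose fiber $W'$ has the homotopy groups of $W$ in degrees below $s$, where $s\le a+2k-3$. Then $W'$ is a product of spaces $K(\Z/p,s')$ with $2\le s+1-s'<q$, and $s+1<2a$. The Steenrod algebra vanishes in degrees $2,\dots,q-1$, so $H^{s+1}(W';\F_p)=0$. As $s+1<2k+a$, the Serre exact sequence shows that $H^{s+1}(K;\F_p)\to H^{s+1}(T;\F_p)$ is onto. Hence the next Postnikov invariant comes from $K$, which proves the claim. All the classifying classes are killed by $[p]$.
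\end{proof}

The number of intervals grows with $d$, but the power of $p$ that they require does not.

\begin{proposition}\label{prop:k}
We have $e_p\le k$.
\end{proposition}

We may assume $J\ge1$, so $\ell\geq2$. The fibration $\Y_p$ is pulled back from the fibration over $K(\Z_p,2k)$ obtained in the same way from the $p$-completion of $c$. For the rest of this section we work with the latter, and write $K=BA$. Here $A=K(\Z_p,2k-1)$ is the realization of the reduced free simplicial $\Z_p$-module on $S^{2k-1}$. Completion does not change mod $p$ cohomology.

Let $(-)_{hA}$ denote the Borel construction and $A^{*m}$ the $m$-fold join. The spaces $P_m=(A^{*(m+1)})_{hA}$ form Milnor's filtration of $K$. Naturally in $A$, we have $P_1\simeq\Sigma A$ and $P_m/P_{m-1}\simeq(\Sigma A)^{\wedge m}$. Put $P=P_{\ell-1}$. We spend $k-1$ factors of $p$ to solve the lifting problem over $P$, and one more to pass from $P$ to $K$.

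\begin{lemma}\label{lem:join}
The pull-back of $[p^{k-1}]^*\Y_p$ along $P\to K$ has a section.
\end{lemma}
\begin{proof}
We ask for a section which is equivariant for the group $\Gamma\subset\Z_p^\times$ of $(p-1)$-st roots of unity. This removes most of the obstruction groups.

\smallskip\noindent\emph{Step 1: the action.}
Since $p>k$, the $p$-completion $B$ of $B\mathrm U(k)$ is also the $p$-completion of $(K(\Z_p,2)^k)_{h\Sigma_k}$. Scalar multiplication gives an action of $\Gamma$ on $B$ with $\zeta^*c_i=\zeta^ic_i$. Let $\zeta$ act on $K(\Z_p,2i)$ by $\zeta^i$, and accordingly on $A$ by $\zeta^k$. As $|\Gamma|$ is invertible in $\Z_p$, cohomology of a Borel construction for $\Gamma$, with coefficients in a $\Z_p[\Gamma]$-module, is the invariant part of ordinary cohomology. So $c$ extends to a map of Borel constructions over $B\Gamma$, and $\Y_p$ extends to a fibration over $K_{h\Gamma}$. The obstructions to lifting $P_{h\Gamma}\to K_{h\Gamma}$ lie in the groups
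\[
O_s=H^{s+1}(P;\pi_sY_p)^\Gamma=\operatorname{Hom}_\Gamma\big(H_{s+1}(P;\F_p),\pi_sY_p\big),\qquad s<d.
\]

The elements of $G_{s,i}\subset\pi_{s-1}(\Omega B)$ are composites $\varepsilon\circ f$, with $\varepsilon\in\pi_{2i-1}(\Omega B)\cong\Z_p$ and $f\in\pi_{s-1}(S^{2i-1})$. The element $\zeta$ multiplies $\varepsilon$ by $\zeta^i$, and the composite is additive in $\varepsilon$ because $\Omega B$ is an H-space. Thus $\zeta$ acts on $G_{s,i}$ by $\zeta^i$.

\smallskip\noindent\emph{Step 2: the weights.}
By Cartan's theorem \cite{Car}, in degrees up to $d<pq$ the algebra $H^*(A;\F_p)$ is generated by
\begin{equation}\label{eq:cartan}
\iota,\qquad \St^j\iota,\qquad\beta\St^j\iota,\qquad 1\le j\le k-1,
\end{equation}
where $\iota$ is the fundamental class, of degree $2k-1$. In these degrees $H^*(P_m,P_{m-1};\F_p)$ is spanned by tensor products of $m$ nonconstant monomials in the classes \eqref{eq:cartan}. If such a product has $w$ factors in total, $\zeta$ acts on it by $\zeta^{kw}$. Since $\iota^2=0$ and the other generators have degree greater than $q$, we have $m\le w\le m+J$. For $m<\ell$ this gives $kw<2k^2J\le p$.

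If $w\ge2$ and $2\le i\le k$, it follows that $0<kw-i<p-1$, so the characters $\zeta^{kw}$ and $\zeta^i$ are different. If $w=1$ they agree only for $i=k$. Hence $H^{s+1}(P,P_1;\pi_sY_p)^\Gamma=0$, and restriction gives an injection
\begin{equation}\label{eq:inject}
O_s\hookrightarrow H^{s+1}(\Sigma A;\pi_sY_p)^\Gamma .
\end{equation}
Moreover the target vanishes unless $G_{s,k}\ne0$ and $s$ is the degree of one of the classes \eqref{eq:cartan}. By \eqref{eq:toda}, this leaves only the $k-1$ values $s=2k-1+jq$ with $1\le j\le k-1$.

\smallskip\noindent\emph{Step 3: the lift.}
Multiplication by $p$ on $A$ induces a $\Gamma$-equivariant self-map of $P$ covering $[p]$. It is zero on the target of \eqref{eq:inject}, and hence on $O_s$. We now climb the Moore--Postnikov tower over $P_{h\Gamma}$, composing with this self-map once at each of the $k-1$ values of $s$ above. The result is a lift of $P\to K\xrightarrow{[p^{k-1}]}K$.
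\end{proof}

\begin{lemma}\label{lem:extend}
Let $\mathcal Z\to K$ be a composite of at most $\ell$ principal fibrations, each with fiber of the form $K(\Z/p,s)$. If its pull-back to $P$ has a section, then so does $[p]^*\mathcal Z$.
\end{lemma}
\begin{proof}
Homology has coefficients in $\F_p$. Let $\bar A=A/pA=K(\Z/p,2k-1)$. Let $X$ be the mapping cylinder of $A\to\bar A$ and $CA$ the cone on $A$. Collapsing $\bar A$ gives a map of pairs of $A$-spaces $(X,A)\to(CA,A)$.

The map $H_*(A)\to H_*(\bar A)$ is injective, since the dual map is onto. By the Milnor--Moore theorem \cite{MiMo}, $H_*(\bar A)$ is a free module over the sub-Hopf algebra $H_*(A)$, with a basis containing $1$. This has two consequences:
\begin{itemize}
\item $H_*(X,A)=H_*(\bar A)/H_*(A)$ is a free $H_*(A)$-module;
\item the map $H_*(X,A)\to H_*(CA,A)\cong\widetilde H_{*-1}(A)$ is zero.
\end{itemize}
Using products of pairs and the diagonal action, define pairs of spaces over $K$ by
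\[
(T_i,S_i)=\big((X,A)^i\times(CA,A)^{\ell-i}\big)_{hA},\qquad 0\le i\le\ell .
\]
Then $S_0=P$, and there are maps $(T_{i+1},S_{i+1})\to(T_i,S_i)$ over $K$.

We claim that these maps vanish on homology, and hence on cohomology. Over a Hopf algebra, the tensor product of a free module with any module is free. So the homology $R$ of the fiber pair of $(T_{i+1},S_{i+1})$ is free over $H_*(A)$. The spectral sequence
\[
\operatorname{Tor}^{H_*(A)}(\F_p,R)\Longrightarrow H_*(T_{i+1},S_{i+1})
\]
then shows that $R\to H_*(T_{i+1},S_{i+1})$ is onto. The map of fiber pairs is zero on homology by the K\"unneth formula. This proves the claim.

The given section induces compatible lifts of all the maps $S_i\to K$ to $\mathcal Z$. Suppose that $T_i\to K$ has been lifted through the first $i$ stages of $\mathcal Z$, compatibly with the lift on $S_i$. The obstruction at the next stage lies in $H^*(T_i,S_i;\F_p)$, so it vanishes on $(T_{i+1},S_{i+1})$. By induction, $T_\ell\to K$ lifts to $\mathcal Z$.

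Finally, the diagonal $\bar A\to X^\ell$ gives a map $\bar A_{hA}\to T_\ell$ over $K$, and $\bar A_{hA}\simeq B(pA)\to BA$ is the map $[p]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:k}]
The base and the fiber of $[p^{k-1}]^*\Y_p$ are simply connected, so its Moore--Postnikov tower is principal. By \eqref{eq:toda}, the tower can be refined to at most $\ell$ stages with fibers $K(\Z/p,s)$. Lemmas \ref{lem:join} and \ref{lem:extend} now give a section of $[p^k]^*\Y_p$.
\end{proof}

\section{Small primes}\label{sec:small}

For small primes the homotopy groups of $Y_p$ are unknown, and treating them one at a time would cost far too much. We will instead cut the Postnikov tower into intervals of geometrically increasing length. In this section $p$ is arbitrary, $K=K(\Z,2k)$ again, and $\kappa=k(k-1)$. For $r\geq 2$, an integer \emph{kills} $\Omega^rX$ if it annihilates the group of pointed homotopy classes $[T,\Omega^rX]$ for every $T$. Equivalently, the corresponding power map is null-homotopic.

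\begin{definition}
A \emph{block} is a space $\Omega^\infty\mathbf W$, where $\mathbf W$ is a spectrum with homotopy groups in degrees $2,\dots,d$ and $p^\kappa\cdot\mathrm{id}_{\mathbf W}=0$. A simply connected space $X$ with no homotopy above degree $d$ \emph{has $m$ blocks} if $\{2,\dots,d\}$ can be divided into $m$ intervals $I$ for which the Postnikov sections $\tau_IX$ are blocks.
\end{definition}

\begin{lemma}\label{lem:blocks}
Let $X$ be simply connected with no homotopy above degree $d$. If $p^\kappa$ kills $\Omega^rX$ and annihilates $\pi_*(X)$, then $X$ has $O(r+\log d)$ blocks.
\end{lemma}
\begin{proof}
Each degree below $2r+2$ gives a block on its own. For $a\ge2r+2$, let $I=[a,2a-r-2]$. By Freudenthal's theorem, $\Omega^\infty$ is an equivalence between the homotopy categories of spectra and of pointed spaces with homotopy in degrees $[b,2b-2]$, for any $b\geq 2$. Taking $b=a$ gives $\tau_IX=\Omega^\infty\mathbf W$. The space $\Omega^\infty\Sigma^{-r}\mathbf W$ is a Postnikov section of $\Omega^rX$, so it is killed by $p^\kappa$. Taking $b=a-r$ shows that $p^\kappa\cdot\mathrm{id}_{\mathbf W}=0$. The next interval starts at $2a-r-1\ge 3a/2$, so $O(\log d)$ such intervals suffice.
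\end{proof}

\begin{lemma}\label{lem:Yblocks}
The space $Y_p$ has $O(k+\log d)$ blocks.
\end{lemma}
\begin{proof}
Localize at $p$. We use the exponent theorems of James ($p=2$) and Toda ($p$ odd) in their geometric form \cite[Chapter 5]{Nei}: the $p^2$-power map of $\Omega^3S^{2m+1}$ factors through the looped double suspension $\Omega S^{2m-1}\to\Omega^3S^{2m+1}$. By induction from $\Omega^2S^1\simeq *$, the integer $p^{2(i-1)}$ kills $\Omega^{2i}S^{2i-1}$, and hence $\Omega^{2k}S^{2i-1}$ for $i\le k$. The exact sequences of the fibrations $\mathrm U(i-1)\to\mathrm U(i)\to S^{2i-1}$ show that $p^\kappa$ kills $\Omega^{2k}\mathrm U(k)\simeq\Omega^{2k+1}Y$. It therefore kills the truncation $\Omega^{2k+1}Y_p$. It also annihilates the $p$-parts of the remaining homotopy groups $\Z/(i-1)!$. Now apply Lemma \ref{lem:blocks}.
\end{proof}

\begin{lemma}\label{lem:polynomial}
Let $e=\kappa+\lfloor\log_pd\rfloor$. If $X$ has $m$ blocks, then $f\circ[p^{em}]$ is null-homotopic for every $f\colon K\to X$.
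\end{lemma}
\begin{proof}
A map which is null in the lowest block lifts to the corresponding connected cover of $X$. So it is enough to treat a single block, and we regard $f$ as an element of $\widetilde{\mathbf W}^0(K)$. The class
\[
\sum_{S\subset\{1,\dots,i\}}(-1)^{i-|S|}f\Big(\sum_{s\in S}z_s\Big)\in\widetilde{\mathbf W}^0(K^i),
\]
where $z_s\colon K^i\to K$ are the projections, vanishes on each subspace $z_s=0$. By the stable splitting of a product, it comes from $\widetilde{\mathbf W}^0(K^{\wedge i})$. For $i>d$ this group is zero, since $K^{\wedge i}$ is then $d$-connected.

Put $g(a)=f\circ[a]$. Restricting to the diagonal, we see that the finite differences $\Delta^ig(0)$ vanish for $i>d$. Newton's formula gives
\[
g(p^e)=\sum_{i=1}^d\binom{p^e}{i}\Delta^ig(0).
\]
Each binomial coefficient has valuation $e-v_p(i)\ge\kappa$, so $g(p^e)=0$.
\end{proof}

\begin{proposition}\label{prop:small}
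For every prime $p$,
\[
e_p=O\big((k+\log d)(k^2+\log_pd)\log d\big),
\]
with an absolute implied constant.
\end{proposition}
\begin{proof}
Let $W$ be a block of $Y_p$. Since $K$ is simply connected, a fibration over $K$ with fiber $W$ is classified by a map to $X=B\mathrm{Aut}_1(W)$, where $\mathrm{Aut}_1(W)$ is the monoid of self-maps homotopic to the identity. As $W$ is an infinite loop space, translation identifies $\mathrm{Aut}_1(W)$ with the component of the constant map in $\mathrm{Map}(W,W)$. Hence
\[
\Omega^2X\simeq\mathrm{Map}(W,\Omega W)
\]
as loop spaces. So $p^\kappa$ kills $\Omega^2X$ and annihilates $\pi_*(X)$. The space $X$ is simply connected. It has no homotopy above degree $d$, because $W$ has none above degree $d-1$. By Lemmas \ref{lem:blocks} and \ref{lem:polynomial}, the fibration becomes trivial after $O(e\log d)$ pull-backs along $[p]$.

Now climb the tower of $\Y_p$ one block at a time. A section of one stage pulls the next stage back to a fibration over $K$ whose fiber is a block, and we have just seen how to obtain a section of it. By Lemma \ref{lem:Yblocks} there are $O(k+\log d)$ stages.
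\end{proof}

\section{Existence}\label{sec:existence}

\begin{proof}[End of the proof of Theorem \ref{theo:main}]
For (a), let $h$ be an integral lift of $[H]$. The base has the homotopy type of a complex of dimension at most $d$. Lemma \ref{lem:chern} gives a complex vector bundle whose sphere bundle has Euler class $N(k,d)\pi_*h$, and Lemma \ref{lem:sufficient} gives the dual flux.

Part (b) was proved in Section \ref{sec:obstruction}. Together, (a) and (b) show that $L(k,d)$ divides $N(k,d)$. With Propositions \ref{prop:J} and \ref{prop:k}, this gives the bounds on $v_p(N(k,d))$ in (c).

By Proposition \ref{prop:small} and Chebyshev's estimates,
\[
\sum_{p<2k\sqrt d}e_p\log p=O\Big((k+\log d)\log d\sum_{p<2k\sqrt d}(k^2\log p+\log d)\Big)=O\big(k^4\sqrt d\,\log^2d\big).
\]
The larger primes contribute at most $\sum_{j=1}^k\vartheta(\frac d{2j}+1)$ to $\log N(k,d)$. On the other hand,
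\[
\log L(k,d)\ge\sum_{j=1}^k\Big(\vartheta\Big(\frac{d-2k-3}{2j}\Big)-\vartheta(k)\Big).
\]
Both of these sums over $j$ differ from $\sum_{j=1}^k\vartheta(\frac d{2j})$ by $O(k^2\log d)$. Since $L(k,d)\le N(k,d)$, the estimate \eqref{eq:asymptotic} follows.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
For $n=k=2$ we are in the setting of $3$-sphere bundles with $7$-flux, and the optimal multiple is $\exp((\frac34+o(1))d)$. The vector bundles of Lemma \ref{lem:chern} have $c_1=0$, so our duals are principal $\mathrm{SU}(2)$-bundles, as in \cite{BEM15}. By part (b) of the theorem, admitting the non-principal duals of \cite{BEM15b} does not lower the exponential rate.
\end{example}

\begin{example}
For fixed $k$, the two bounds on $v_p(N(k,d))$ in part (c) agree for all but a bounded number of the primes $p\ge 2k\sqrt d$. Take $k=2$ and $d=10^4$. The power of $p$ which is both necessary and sufficient is $p^2$ for $400<p<2500$, is $p$ for $2500<p<4999$, and is $1$ for $p>4999$. The only prime above $400$ left undecided is $4999$.
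\end{example}

\begin{example}\label{ex:fixed}
The bound $e_p\le k$ does not extend to all primes. Let $p$ be odd and $m=p^a$. Let $Q'$ be the normal sphere bundle of an embedding $\C P^m\subset\R^{4m}\subset\R^{4m+1}$. It is a stably parallelizable $4m$-manifold, and $Q'\to\C P^m$ has a section. Apply Lemma \ref{lem:killing} to $Z=(Q')^{k-1}\times S^2$ and the product $x=u_1\cdots u_k$ of the standard classes of degree two. Proceeding as in Section \ref{sec:obstruction}, we obtain a pair over a closed manifold of dimension $4m(k-1)+5$.

Here $x^2=0$ on $Z$. If $(E,\lambda H)$ has a unimodular dual, then $\lambda x$ is therefore a $p$-local Chern character on $(\C P^m)^{k-1}\times S^2$. Its coefficient of $t_1^m\cdots t_{k-1}^mt_k$ is $\lambda/m^{k-1}$, so $p^{a(k-1)}$ divides $\lambda$. Hence $e_p\ge(k-1)\log_pd-O_k(1)$ for each odd prime $p$.
\end{example}

\section{Outlook}\label{sec:outlook}

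Theorem \ref{theo:main} settles the exponential rate, and leaves two finer questions open.

\begin{question}
For fixed $k$ and $p$, how does $e_p$ grow with $d$?
\end{question}

For odd $p$, Example \ref{ex:fixed} and Proposition \ref{prop:small} place it between constant multiples of $\log d$ and $\log^3d$. An exact formula for the optimal multiple may also depend on whether the dual is required to be complex, linear or merely smooth. The exponential rate is the same in all three cases.

\begin{question}
What is the optimal multiple when $k$ is comparable to $d$?
\end{question}

Our error term is useful only when $k$ is at most a small power of $d$. At the other extreme, complex vector bundles are no longer efficient. Over $S^{2k}$ every top Chern class is divisible by $(k-1)!$, while the tangent bundle has Euler number $2$.

\end{document}
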